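# A short proof of the regret bound for learning constant-order policies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Jiang, Zhang and Zhou proposed an algorithm for lost-sales inventory control with lead time $L$, random supply and censored data, and stated that its regret is $O((L+\sqrt T)\log T)$. We give a short, self-contained proof of this rate for the same algorithm, under the same assumptions on demand and supply. One pathwise observation replaces the coupling, convexity and Markov-chain arguments. The original rule for choosing the algorithm's parameter $\kappa_2$ needs a correction: a sufficiently large multiple of $\log T$ works, whereas any constant can give regret $T^{1-o(1)}$. A constant does suffice if one sample mean in the algorithm is replaced by a median of means.

## 1. Setting and results

### The model

The pairs $(D_t,Z_t)$ are i.i.d., nonnegative and bounded, with unknown law. The order $q_t$ placed in period $t$ arrives $L$ periods later. Let $x_t=q_{t-L}$ be the arriving order, with $x_t=0$ for $t\le L$. The inventory satisfies
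$$I_1=0,\qquad I_{t+1}=(I_t+s(x_t,Z_t)-D_t)^+ .$$
Period $t$ costs $hI_{t+1}+b(D_t-I_t-s(x_t,Z_t))^+$, where $h,b>0$. Only inventories and deliveries are observed.

The supply function $s(q,z)$ is one of
$$qz,\qquad \min\{q,z\},\qquad \frac{qz}{q+\alpha z^\rho}\ \ (\alpha>0,\ \rho\le1),\qquad \frac{kq}{q+z}\ \ (k>0).$$
We set $s(0,z)=0$, and the third function is $0$ at $z=0$. All four have the following properties.

* **(S1)** $s(q,z)$ is nondecreasing in $q$, and $s(q,z)/q$ is nonincreasing in $q>0$.
* **(S2)** The values $q$ and $s(q,z)$ determine $s(a,z)$ for all $a\le q$. For the second function, $s(a,z)=\min\{a,s(q,z)\}$. The others are strictly monotone in $z$ when $q>0$.

Let $q^*$ be a constant order with the least long-run average cost. As in [1, Assumption 1], we know a number $\bar q\ge q^*$ with
$$\delta:=\mathbb ED-\mathbb Es(\bar q,Z)>0 .$$
Let $B\ge1$ bound $D$ and $s(\bar q,Z)$. The *regret* $R_T$ is the expected cost of $T\ge2$ periods minus $T$ times the long-run average cost of $q^*$.

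### The algorithm

This is Algorithm 1 of [1], with the inputs specified in its Theorem 1. To make all lengths integers, we put $\Lambda=\lceil\ln T\rceil$ and $K=\lceil\sqrt T\rceil$, and take the parameter $\kappa_2$ to be a positive integer.

The first active set is the grid $\mathcal A_1=\{0,\bar q/K,\dots,\bar q\}$. Epoch $n$ starts in period $\tau_n$, where $\tau_1=1$, and has length
$$\ell_n=\kappa_2\max\{4^{n+1}\Lambda,\,3L\}.$$
Let $H_n$ be epoch $n$ without its first $\beta=\kappa_2\max\{\Lambda,2L\}$ periods. In epoch $n$:

1. Order $A_n=\max\mathcal A_n$ in every period.
2. For each $a\in\mathcal A_n$, simulate $I^a_{t+1}=(I^a_t+s(a,Z_t)-D_t)^+$ from $I^a_{\tau_n+L}=I_{\tau_n+L}$. Let $\tilde c_n(a)$ be the average of $hI^a_t-bs(a,Z_t)$ over $t\in H_n$.
3. Put $\mathcal A_{n+1}=\{a\in\mathcal A_n:\ \tilde c_n(a)\le\min_{\mathcal A_n}\tilde c_n+(h+b)2^{-n-1}\}$.

As observed in [1], step 2 uses only observed data. By (S2), $s(a,Z_t)$ is known. By monotonicity, $I^a_t\le I_t$ throughout. If $I_{t+1}=0$, then $I^a_{t+1}=0$. Otherwise $D_t=I_t+s(A_n,Z_t)-I_{t+1}$ is known.

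Let $N$ be the number of epochs that start by period $T$. From the definitions,
$$|H_n|\ge\ell_n/3\ge\kappa_24^n\Lambda,\qquad 4^{n+1}\le T\ \text{ for }n<N,\qquad N\le\Lambda. \tag{1}$$

### Previous results

Theorem 1 of Chen, Jiang, Zhang and Zhou [1] states that
$$R_T\le\kappa\,\kappa_2\,(L+\sqrt T)\log T, \tag{2}$$
with $\kappa$ independent of $L$ and $T$. According to [1, §4.2], $\kappa_2$ may be any sufficiently large constant, or $\log T$ if no such constant is known.

Their proof uses six lemmas of its own, including two coupling arguments by induction over epochs. It also imports a convexity theorem of Bu, Gong and Yao [2], Lundberg's inequality, and a concentration inequality for Markov chains.

I know of no other proof for this algorithm. The paper [3] obtains an $\tilde O(L+\sqrt T)$-type bound for its own algorithm, in a model that also allows random lead times; I have seen only its abstract. The general elimination theorem of [4] assumes bounded one-period costs, so it does not apply directly here.

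### What is new

The main contribution is a short proof of the following theorem, given in Section 2.

**Theorem 1.** *There is $\kappa_0=\kappa_0(B,\delta)$ such that, for all $L\ge0$, $T\ge2$ and $\kappa_2\ge\kappa_0\Lambda$,*
$$R_T\le\kappa\left(\kappa_2L+\sqrt{\kappa_2T\log T}\right), \tag{3}$$
*where $\kappa$ does not depend on $L$, $T$ or $\kappa_2$. In particular, (2) holds.*

Because (3) is sharper than (2), it recovers both rates claimed in [1].

| | Claimed in [1] | Given by Theorem 1 |
|---|---|---|
| Instance-dependent constant known | $O((L+\sqrt T)\log T)$ | $O((L+\sqrt T)\log T)$, with $\kappa_2=\lceil\kappa_0\rceil\Lambda$ |
| No such constant known | $O((L+\sqrt T)\log^2T)$ | $O(L\log^2T+\sqrt T\log^{3/2}T)$, with $\kappa_2=\Lambda^2$ |

In the second row, the finitely many $T$ with $\Lambda<\kappa_0$ are absorbed into the constant.

Our condition on $\kappa_2$ is stronger than the one in [1, §4.2]. This is unavoidable, because (2) is false under that condition.

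**Theorem 2.** *For each $p\in(0,\frac12]$ there is an instance with $s(q,Z)=q$, satisfying all the assumptions above, such that for all large $T$ and all $L$ and $\kappa_2$,*
$$R_T\ge e^{-2}(T-L-\ell_1)\,e^{-4\sqrt{p\ell_1}}-O(\log T).$$

Take $L\le\Lambda$, so that $\ell_1=16\kappa_2\Lambda$. For every constant $\kappa_2$, the regret is then at least $T^{1-o(1)}$. If $\kappa_2\le A\Lambda$ for a fixed $A\ge1$, the instance with $p=1/(4096A)$ has regret at least $T^{3/4-o(1)}$. So Theorem 1 needs both the factor $\Lambda$ and an instance-dependent $\kappa_0$.

The error in [1] is the application of its Lemma 8, a Chernoff bound valid for bounded observables, to the unbounded inventory. Averages of a reflected random walk are known to have heavier than exponential upper tails [5, 6]. Theorem 2 uses this phenomenon.

The whole range of $\kappa_2$ claimed in [1] is restored by changing only the estimator.

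**Theorem 3.** *If $\tilde c_n(a)$ is replaced by the median of means defined in Section 4, then (3), and hence (2), holds for all $\kappa_2\ge\kappa_0(B,\delta)$. A constant $\kappa_2$ then gives regret $O(L+\sqrt{T\log T})$.*

The tools are classical: the Lindley–Loynes formula [7], used for constant orders in [8]; Hoeffding's splitting of a dependent sum into independent classes [9]; and successive elimination [10].

## 2. Proof of Theorem 1

Scaling $h$ and $b$ together does not change the algorithm, so assume $h+b=1$. The letter $C$ denotes constants depending only on $B$ and $\delta$.

### Step 1. One random variable bounds the memory of every policy

Extend $(D_t,Z_t)$ to an i.i.d. sequence indexed by $t\in\mathbb Z$. For $0\le a\le\bar q$ and $0\le j\le\infty$, define
$$S_{t,k}(a)=\sum_{i=t-k}^{t-1}\big(s(a,Z_i)-D_i\big),\qquad W_t^j(a)=\sup_{0\le k\le j}S_{t,k}(a),$$
$$M_t=\sup\{k\ge0:\ S_{t,k}(\bar q)\ge0\}.$$

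Hoeffding's inequality [9] says that a sum of $k$ independent variables in $[-B,B]$ exceeds its mean by at least $x>0$ with probability at most $e^{-x^2/(2kB^2)}$. Hence $\mathbb P(S_{t,k}(\bar q)\ge0)\le r^k$, where $r=e^{-\delta^2/(2B^2)}<1$. Summing gives
$$\mathbb P(M_t\ge k)\le r^k/(1-r). \tag{4}$$

**Lemma 1.** *Let $J_1=0$ and $J_{t+1}=(J_t+s(y_t,Z_t)-D_t)^+$, where the $y_t\in[0,\bar q]$ are arbitrary, possibly random.*

1. *$J_t$ and all the $W_t^j(a)$ lie in $[0,BM_t]$.*
2. *If $M_t\le j$, then $W_t^j(a)=W_t^\infty(a)$. If also $j<t$ and $y_{t-j}=\dots=y_{t-1}=a$, then $J_t=W_t^j(a)$.*

*Proof.* Unrolling the recursion gives
$$J_t=\max_{0\le k<t}\ \sum_{i=t-k}^{t-1}\big(s(y_i,Z_i)-D_i\big).$$
Here and in $W_t^j(a)$, the $k$th sum is at most $S_{t,k}(\bar q)$, so it is negative for $k>M_t$. The sum with $k=0$ is zero. Thus only the indices $k\le M_t$ matter, and both claims follow. ∎

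The lemma applies to the real inventory and to every simulated one. Define
$$Y_t^j(a)=hW_t^j(a)-bs(a,Z_t),\qquad c(a)=\mathbb EY_t^\infty(a),\qquad \eta_j=B\,\big\|M_t\mathbf 1_{\{M_t>j\}}\big\|_{L^2}.$$
The variable $Y_t^j(a)$ depends only on periods $t-j,\dots,t$. Lemma 1 and (4) give
$$|Y_t^j(a)|\le B(M_t+1),\qquad |\mathbb EY_t^j(a)-c(a)|\le\eta_j,\qquad \mathbb P(M_t>j)\le\eta_j\le Cr^{j/4}. \tag{5}$$
The last inequality uses Cauchy–Schwarz. In particular, $|c(a)|\le C$ and $\sum_j\eta_j\le C$.

### Step 2. Regret is a sum of gaps

**Lemma 2.** *The order $q^*$ minimizes $c$ on $[0,\bar q]$. For every $\kappa_2\ge1$,*
$$\Big|R_T-\mathbb E\sum_{t=1}^T\big(c(x_t)-c(q^*)\big)\Big|\le C\Lambda .$$

*Proof.* The sales lost in period $t$ equal $D_t-s(x_t,Z_t)+I_{t+1}-I_t$. The total cost is therefore
$$I_{T+1}+\sum_{t=1}^T\big(bD_t+hI_t-bs(x_t,Z_t)\big),$$
and $0\le\mathbb EI_{T+1}\le C$ by Lemma 1.

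For $t\le L$, both $hI_t-bs(x_t,Z_t)$ and $c(x_t)$ vanish. For $t>L$, let $n$ be the epoch containing $t-L$, and put $j=t-L-\tau_n$. Then $x_{t-j}=\dots=x_t=A_n$. By Lemma 1, replacing $hI_t-bs(x_t,Z_t)$ by $Y_t^j(A_n)$ changes its expectation by at most $\eta_j$. The order $A_n$ is determined before period $\tau_n$, so it is independent of periods $t-j,\dots,t$. Conditioning on $A_n$ and using (5), we get
$$\big|\mathbb E[hI_t-bs(x_t,Z_t)]-\mathbb Ec(x_t)\big|\le2\eta_j .$$

These errors sum to at most $C$ per epoch. So the expected total cost is within $CN\le C\Lambda$ of $Tb\,\mathbb ED+\mathbb E\sum_tc(x_t)$. The same calculation with a single epoch shows that the constant order $a$ has long-run average cost $b\,\mathbb ED+c(a)$. Both claims follow. ∎

### Step 3. The estimates are accurate

Let $\mathcal E$ be the event that $|\tilde c_n(a)-c(a)|\le2^{-n-2}$ for all $n<N$ and $a\in\mathcal A_n$.

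**Lemma 3.** *If $\kappa_2\ge\kappa_0\Lambda$ and $\kappa_0$ is large enough, then $\mathbb P(\mathcal E^c)\le C/T$.*

*Proof.* By (5), there is an integer $w\le C\Lambda$ with $\eta_w\le T^{-2}$. With probability at least $1-1/T$, we have $M_t\le w$ for all $1\le t\le T$. For large $\kappa_0$ we also have $\beta\ge L+\kappa_2\Lambda/2\ge L+w$. On this event, Lemma 1 shows that each $\tilde c_n(a)$ is exactly the average of $Y_t^w(a)$ over $H_n$.

Fix $n<N$ and a grid point $a$. Put
$$m=|H_n|,\qquad \varepsilon=2^{-n-3},\qquad U_t=Y_t^w(a)-\mathbb EY_t^w(a).$$
By (5) and (1), $|\mathbb EY_t^w(a)-c(a)|\le T^{-2}\le\varepsilon$. It therefore suffices to bound the probability that $|\sum_{t\in H_n}U_t|\ge m\varepsilon$.

We have $|U_t|\le V_t:=B(M_t+\mathbb EM_t+2)$. By (4), there are $\theta>0$ and $v\ge1/\theta$, depending only on $B$ and $\delta$, with $\mathbb E[V_t^2e^{\theta V_t}]\le v$. Since $e^x\le1+x+x^2e^{|x|}$,
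$$\mathbb Ee^{\lambda U_t}\le1+v\lambda^2\le e^{v\lambda^2}\qquad(|\lambda|\le\theta).$$
The $U_t$ with $t$ in one residue class modulo $w+1$ are independent. Hölder's inequality over the $w+1$ classes gives
$$\mathbb E\exp\Big(\frac{\lambda}{w+1}\sum_{t\in H_n}U_t\Big)\le\exp\Big(\frac{v\lambda^2m}{w+1}\Big).$$
Apply Markov's inequality with $\lambda=\pm\varepsilon/(2v)$. Since $m\varepsilon^2\ge\kappa_2\Lambda/64$ by (1),
$$\mathbb P\Big(\Big|\sum_{t\in H_n}U_t\Big|\ge m\varepsilon\Big)\le2\exp\Big(-\frac{m\varepsilon^2}{4v(w+1)}\Big)\le2e^{-\kappa_2/C}\le2T^{-2}.$$
A union bound over at most $(K+1)\Lambda\le CT$ pairs $(n,a)$ finishes the proof. ∎

### Step 4. Summing the gaps

Let $a^*$ minimize $c$ on the grid, and suppose that $\mathcal E$ holds. For $n<N$ and $a,a'\in\mathcal A_n$, the difference $\tilde c_n(a)-\tilde c_n(a')$ is within $2^{-n-1}$ of $c(a)-c(a')$. The elimination threshold is also $2^{-n-1}$. So $a^*$ is never eliminated, and every $a\in\mathcal A_{n+1}$ satisfies $c(a)-c(a^*)\le2^{-n}$. Using $|c|\le C$ for the first epoch, we obtain
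$$c(A_n)-c(a^*)\le C2^{-n}\qquad(1\le n\le N).$$

The orders of epoch $n$ arrive in at most $\min\{\ell_n,T\}$ periods of the horizon, and
$$\sum_{n\ge1}2^{-n}\min\{\ell_n,T\}\le3\kappa_2L+\sum_{n\ge1}\min\{2^{n+2}\kappa_2\Lambda,\ 2^{-n}T\}\le3\kappa_2L+8\sqrt{\kappa_2\Lambda T}.$$
Indeed, the last sum splits into two geometric series, with ratios $2$ and $\frac12$, whose terms are at most $2\sqrt{\kappa_2\Lambda T}$.

The first $L$ periods contribute at most $CL$. The event $\mathcal E^c$ contributes at most $CT\,\mathbb P(\mathcal E^c)\le C$. Therefore
$$\mathbb E\sum_{t=1}^T\big(c(x_t)-c(a^*)\big)\le C\big(\kappa_2L+\sqrt{\kappa_2\Lambda T}\big). \tag{6}$$

It remains to compare $a^*$ with $q^*$. If $q^*=0$, it is on the grid and $c(a^*)=c(q^*)$. Otherwise round $q^*$ *down* to the nearest grid point $a$. By (S1), $W_t^\infty(a)\le W_t^\infty(q^*)$ and $s(a,z)\ge(a/q^*)s(q^*,z)$. Hence
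$$T\big(c(a^*)-c(q^*)\big)\le T\big(c(a)-c(q^*)\big)\le TB\,\frac{q^*-a}{q^*}\le\frac{B\bar q}{q^*}\sqrt T. \tag{7}$$
The function $c$, and so the choice of $q^*$, does not depend on $L$ or $T$. Lemma 2, (6) and (7) give (3). This proves Theorem 1. ∎

## 3. Proof of Theorem 2

**The instance.** Take $s(q,z)=qz$ with $Z\equiv1$, and let $h=p$ and $b=1$. (The normalization $h+b=1$ affects only the constant in Lemma 2.) Demand equals $\bar D$ with probability $p$ and is $0$ otherwise. For all $q\ge0$, put $c(q)=p\,\mathbb EW_t^\infty(q)-q$.

If $q\ge\mathbb ED$, the central limit theorem gives $\mathbb E[S_{t,k}(q)^+]\to\infty$ as $k\to\infty$. Then both $c(q)$ and the long-run cost of $q$ are infinite. As an increasing limit of continuous functions, $c$ is lower semicontinuous. It therefore attains its minimum at some $q^*<\mathbb ED$.

This minimum is negative. As $q\downarrow0$,
$$\frac{W_t^\infty(q)}q=\sup_{k\ge0}\Big(k-\frac1q\sum_{i=1}^kD_{t-i}\Big)$$
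decreases to the length of the run of zero demands just before $t$. Here we use that, by Lemma 1, a finite set of indices $k$ suffices for all $q\le\mathbb ED/2$. The run has mean length $(1-p)/p$. Dominated convergence gives $c(q)/q\to-p<0$.

Scaling $\bar D$ scales $q^*$ and $c(q^*)$ by the same factor. Choose $\bar D$ so that $c(q^*)=-2$, and take any $\bar q\in[q^*,\mathbb ED)$. All the assumptions hold. Since $c(a)\ge-a$,
$$c(a)-c(q^*)\ge1\qquad(0\le a\le1). \tag{8}$$

**The bad event.** Let $m=|H_1|$ and $u=\lceil2\sqrt{m/p}\,\rceil+1$. Since $m\ge4\Lambda$, we have $u\le m$ for large $T$. Consider the event that the last $u$ demands of epoch 1 are zero. Its probability is
$$(1-p)^u\ge e^{-2pu}\ge e^{-2-4\sqrt{p\ell_1}}.$$
On this event, the last $u$ simulated inventories $I_t^a$ with $t\in H_1$ are at least $0,a,\dots,(u-1)a$. Thus
$$\tilde c_1(a)\ge\frac{pa\,u(u-1)}{2m}-a\ge a,\qquad\text{while}\qquad\tilde c_1(0)=0 .$$
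The first elimination threshold is $(1+p)/4<1$, so every $a>1$ is eliminated permanently. By (8), each period $t>L+\ell_1$ then has gap $c(x_t)-c(q^*)\ge1$. Gaps are always nonnegative, so Lemma 2 gives the theorem. ∎

## 4. Proof of Theorem 3

We use the median-of-means estimator; see [11] for its use in bandit problems. By (1), $H_n$ contains $\Lambda$ disjoint blocks of $d=\kappa_24^n$ consecutive periods. In each block, simulate the order $a$ from *zero* inventory and average $hI_t^a-bs(a,Z_t)$. This still uses only observed data, because again $I_t^a\le I_t$. Let $\tilde c_n(a)$ be a median of the $\Lambda$ averages.

Steps 1, 2 and 4 of Section 2 are unchanged. We need only prove $\mathbb P(\mathcal E^c)\le C/T$, again with $h+b=1$.

Fix $n<N$ and a grid point $a$. A block starting in period $\sigma$ has average $d^{-1}\sum_{j=0}^{d-1}Y^j_{\sigma+j}(a)$. This depends only on the periods of that block, so the block averages are independent.

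By Lemma 1, $\|Y_t^j(a)-Y_t^\infty(a)\|_{L^2}\le\eta_j$. Since $Y^j_{t+j+1}(a)$ is independent of $Y_t^\infty(a)$,
$$\big|\operatorname{Cov}\big(Y_t^\infty(a),Y_{t+j+1}^\infty(a)\big)\big|\le C\eta_j .$$
Hence $\sum_{j=0}^{d-1}Y^\infty_{\sigma+j}(a)$ has mean $d\,c(a)$ and variance at most $Cd$. The block sum differs from it by at most $\sum_j\eta_j\le C$ in $L^2$. Each block average therefore estimates $c(a)$ with mean squared error at most $C/d$.

By Chebyshev's inequality, a block average misses $c(a)$ by more than $2^{-n-2}$ with probability at most $C/\kappa_2$. The median misses only if at least half of the blocks do. For $\kappa_2\ge\kappa_0$ with $\kappa_0$ large enough, this has probability at most
$$2^\Lambda(C/\kappa_2)^{\Lambda/2}\le e^{-2\Lambda}\le T^{-2}.$$
A union bound over $(n,a)$ finishes the proof. ∎
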